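\documentclass[aps,prd,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\hC}{\hat C}\newcommand{\hD}{\hat D}\newcommand{\hE}{\hat E}
\newcommand{\bA}{\bar A}

\begin{document}
\title{Global optimization of the regulator in quantum Einstein gravity with $R^2$ truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regulator dependence of the $R^2$ truncation of quantum Einstein gravity has been explored by numerical scans of a few parameters. We treat it analytically for an arbitrary shape function, using the flow equation of the exponential parametrization. In dimension 3 every admissible regulator gives exactly one non-Gaussian fixed point with a non-tachyonic scalar mode, and its exponents are real. We prove that among all regulators with a monotonic inverse propagator the Litim regulator is the unique global maximum of the correlation length exponent $\nu$. This maximum is not a stationary point. Between the Litim and the power-law regulators $1/\nu$ has a pole, where a relevant direction is lost. Existence and uniqueness of the fixed point are proved in dimension 4 as well.
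\end{abstract}
\maketitle

\section{Introduction}

Quantum Einstein gravity (QEG) is asymptotically safe if its renormalization group (RG) flow has a suitable ultraviolet (UV) non-Gaussian fixed point (NGFP). The evidence for this comes mainly from the functional RG \cite{Wetterich,Reuter}, see \cite{Eichhorn} for a review. The flow equation has to be truncated, and the critical exponents then depend on the regulator.

The dependence is strong once an $R^2$ term is added to the Einstein-Hilbert (EH) action, because one exponent becomes large. Lauscher and Reuter obtained $28.8$ in $d=4$ \cite{LR}, and Rechenberger and Saueressig obtained $8.39$ in $d=3$ \cite{RS}. Nagy, Fazekas, Peli, Sailer and Steib \cite{Nagy} applied the principle of minimal sensitivity (PMS) \cite{Canet} to the case $d=3$, with the compactly supported smooth (css) regulator \cite{Nandori,Nagy13}. They located the NGFP numerically in a part of the two-dimensional parameter space. They found a local minimum of the large exponent near the Litim regulator, and an apparent divergence towards the power-law regulator. Later studies of higher-derivative truncations \cite{BFKK}, and of the change in the number of relevant directions with the parametrization \cite{deBrito}, also scan finitely many parameters.

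Much less is known about the space of all regulators. Several criteria that do not refer to an exponent select the Litim regulator in the local potential approximation \cite{Litim,Pawlowski,Zorbach}. Litim conjectured on numerical grounds that it also gives the extremal $\nu$ of the $O(N)$ model \cite{Litim02}. At large $N$ it saturates a bound on a non-universal coupling \cite{Knorr}. In gravity, Falls optimized an exponent given by explicit regulator integrals at the EH level \cite{Falls}. We know of no proof that a regulator is a global extremum of an exponent in a higher-derivative truncation.

Our goal is to give such a proof, and to establish the NGFP for every regulator. We keep the truncation and the dimension of \cite{Nagy}, but we use the flow equation of Ohta, Percacci and Vacca \cite{OPV} instead of that of \cite{LR}. The gauge, the parametrization and the coarse-graining operator are therefore different, and so is the sign of the $R^2$ coupling at the fixed point. Our theorems concern the equation of \cite{OPV}. In Sect.~\ref{sect:mod} we present the model and the regulators. The results are stated and proved in Sect.~\ref{sect:res}, and Sect.~\ref{sect:con} contains the conclusions.

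\section{The model}\label{sect:mod}

The effective action is
\begin{equation}
\Gamma_k=\int d^dx\sqrt g\,f(R),\qquad
f=\frac{2\bar\lambda_k-R}{16\pi G_k}+\frac{R^2}{\bar b_k},
\end{equation}
with dimensionless couplings $g=G_kk^{d-2}$, $\lambda=\bar\lambda_k/k^2$ and $b=\bar b_kk^{d-4}$. With $t=\ln k$ and $\Delta=-\nabla^2$, its flow in the exponential parametrization and the physical gauge is given by Eq.~(3.1) of \cite{OPV},
\begin{equation}\label{opv}
\partial_t\Gamma_k=\frac12{\rm Tr}_2\frac{\partial_t(f'{\cal R}_k)}{f'\big(\Delta+{\cal R}_k+\frac{2R}{d(d-1)}\big)}
-\frac12{\rm Tr}_1\frac{\partial_t{\cal R}_k}{\Delta+{\cal R}_k-\frac Rd}
+\frac12{\rm Tr}_0\frac{\partial_t(f''{\cal R}_k)}{f''\big(\Delta+{\cal R}_k-\frac R{d-1}\big)+\frac{d-2}{2(d-1)}f'} .
\end{equation}
The traces run over transverse traceless tensors, transverse vectors and scalars, of spin $j=2,1,0$. Following \cite{FO}, we use a hyperbolic background and set $\rho=R/[d(d-1)k^2]$. We take ${\cal R}_k=k^2h(y)$ with $y=\Delta/k^2+[j+(d-1)^2/4]\rho$, which is the choice for which the spectrum of $y$ is $[0,\infty)$. Until Sect.~\ref{sect:four} we set $d=3$. For volume $V$ the traces are then exactly \cite{CH}
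\begin{equation}
{\rm Tr}_jW(y)=\frac{(2-\delta_{j0})Vk^3}{2\pi^2}\int_0^\infty dp\,(p^2-j^2\rho)\,W(p^2).
\end{equation}

We call $h\ge0$ \emph{admissible} if it is continuous, non-increasing and piecewise $C^1$ with bounded derivative, and if $h(0)>0$ and $\int_0^\infty h(p^2)\,dp<\infty$. We write $P=y+h$ for the regularized inverse propagator and $\dot h=2(h-yh')\ge2h$. We call $h$ \emph{monotonic} if, in addition, $P$ is non-decreasing. The Litim regulators are $h=\max(y_0-y,0)$ with $y_0>0$.

The css regulator used in \cite{Nagy} is
\begin{equation}
h=(1-s_2y)\,\beta(u),\qquad \beta(u)=\frac u{e^u-1},\qquad u=\frac{s_1y}{1-s_2y},
\end{equation}
for $s_2y<1$, and zero otherwise. The point $(s_1,s_2)=(0,1)$ is the Litim regulator, $(1,0)$ is the exponential one, and the origin is the power law $h=1$. We have
$-h'=s_2(u/2)^2/\sinh^2(u/2)-s_1\beta'(u)$, which lies between $0$ and $-h'(0)=s_2+s_1/2$. The css regulator is thus admissible for all $s_1,s_2\ge0$ except at the origin. It is monotonic exactly when $s_2+s_1/2\le1$.

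It is convenient to write $f=k^3(v_0-v\rho-\frac12vx\rho^2)/4\pi^2$, where
\begin{equation}
v_0=\frac{\pi\lambda}{2g},\qquad v=\frac{3\pi}{2g},\qquad x=-\frac{192\pi g}{b},\qquad m\equiv\frac3{2x}.
\end{equation}
Here $mk^2$ is the squared mass of the scalar mode. We work in the region $g>0$, $b<0$, that is $v,x>0$. For $g,b>0$ the scalar mode is a tachyon, and the flow is singular for every regulator whose $P$ reaches $-m$ where $h>0$.

With $\xi=\partial_t\ln v$, $\zeta=\partial_t\ln x$ and $\chi=\partial_t\ln|f'|=1+\xi+(\zeta-2)x\rho/(1+x\rho)$, Eq.~(\ref{opv}) reads, up to order $\rho^2$,
\begin{multline}\label{flow}
\partial_tv_0+3v_0-v(1+\xi)\rho+\tfrac12vx(1-\xi-\zeta)\rho^2\\
=\int_0^\infty dp\,\bigg[\frac{2(p^2-4\rho)(\dot h+\chi h)}{P-\rho}-\frac{2(p^2-\rho)\dot h}{P-4\rho}
+\frac{p^2\big(\dot h+(\xi+\zeta-1)h\big)}{P+m-\frac52\rho}\bigg].
\end{multline}

As in Litim's work \cite{Litim}, we trade the momentum for a function of the shape $h/y$. The variable $q=p/\sqrt P$ increases from $0$ to $1$ on the support of $h$, and the regulator is described by the function $\kappa(q)=\sqrt P$. Then $p=q\kappa$ and $h=(1-q^2)\kappa^2$. Monotonic regulators have non-decreasing $\kappa$, and \emph{Litim regulators have constant $\kappa$}. We put $\tau=q^2$, and all $q$ integrals run over $[0,1]$. Differentiating $q$, and integrating $dp=\kappa\,dq+q\,d\kappa$ by parts, gives
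\begin{equation}\label{parts}
\dot h\,dp=2\kappa^3dq,\qquad
\int dp\,\psi(q)H'(\kappa)=\int dq\,\big[\psi\kappa H'(\kappa)-(q\psi)'H(\kappa)\big].
\end{equation}
The second formula is used for polynomials $\psi$ with $\psi(1)=0$ and for $H=O(\kappa^3)$ at large $\kappa$. The boundary term vanishes because $ph\to0$.

By Eq.~(\ref{parts}), the first two terms of the integral in Eq.~(\ref{flow}) give $-A\rho-(D-E)\rho^2+\chi(C-B\rho-E\rho^2)$, with
\begin{gather}
A=12\int dq\,(1+\tau)\kappa,\qquad B=\int dq\,(20\tau-8\tau^2)\kappa,\qquad C=\frac43\int dq\,\tau^2\kappa^3,\nonumber\\
D=\int dq\,\frac{16+20\tau+12\tau^2}\kappa,\qquad E=\int dq\,\frac{16-40\tau+12\tau^2}\kappa .
\end{gather}
The scalar term is expressed through
\begin{equation}
S_n=m^{n-1}\int dp\,\frac{p^2(\dot h-h)}{(P+m)^{n+1}},\qquad
U_n=m^{n-1}\int dp\,\frac{p^2h}{(P+m)^{n+1}} .
\end{equation}
With $\sigma=\kappa^2/(\kappa^2+m)\in(0,1)$, these satisfy
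\begin{equation}\label{SU}
0\le U_n\le S_n,\qquad S_n+U_n=2\int dq\,\tau\kappa\,\sigma^2(1-\sigma)^{n-1},\qquad
x\partial_xS_n=(n+1)S_{n+1}-(n-1)S_n .
\end{equation}
We abbreviate $\hC=xC$, $\hD=D/x$, $\hE=E/x$ and $\bA=A-\frac52S_1$. The orders $\rho$ and $\rho^2$ of Eq.~(\ref{flow}) are then
\begin{align}
v(1+\xi)&=\bA+(1+\xi)B+(2-\zeta)\hC-\tfrac52(\xi+\zeta)U_1,\label{e1}\\
v(1-\xi-\zeta)&=-2\hD-2\xi\hE+2(2-\zeta)(B+\hC)+\tfrac{25}3\big[S_2+(\xi+\zeta)U_2\big].\label{e2}
\end{align}

The rescaling $h(y)\to a\,h(y/a)$ only redefines $k$. It sends $\kappa\to\sqrt a\,\kappa$ and $x\to x/a$, and it multiplies every term of Eqs.~(\ref{e1}) and (\ref{e2}) by $\sqrt a$. It does not change the exponents, so we may use it to normalize the regulator.

\section{Results}\label{sect:res}

A fixed point is a solution of Eq.~(\ref{flow}) with $\partial_tv_0=\xi=\zeta=0$. Its perturbations scale as $k^{-\theta}$, and a direction is relevant, or UV attractive, if $\theta>0$. Since $v_0$ does not occur on the right-hand side, one exponent is always $3$. We call the other two $\theta_1$ and $\theta_2$. The large exponent will be $\theta_2$, and $\nu=1/\theta_2$.

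We shall repeatedly use the following form of Chebyshev's inequality. Suppose that $\int K\,dq=0$ and that $K$ changes sign only at $q_0$, from negative to positive. Then for non-decreasing $\phi$
\begin{equation}\label{cheb}
\int dq\,K\phi=\int dq\,K\,[\phi-\phi(q_0)]\ge0 .
\end{equation}

\subsection{Ultraviolet fixed point}

Let $I_n=\int dq\,q^n\kappa$. For every admissible regulator both $p=q\kappa$ and $h^{-1/2}=1/(\kappa\sqrt{1-\tau})$ are non-decreasing. We apply Eq.~(\ref{cheb}) to the three pairs
\[
(K,\phi)=\big(q(2\tau-1),\,p\big),\quad
\Big(\frac{2\tau-1}{\sqrt{1-\tau}},\,-h^{1/2}\Big),\quad
\big((-32+140\tau-24\tau^2)\sqrt{1-\tau},\,h^{-1/2}\big).
\]
This gives $2I_4\ge I_2$, $I_0\ge2I_2$ and $D\ge3E$. In this subsection we normalize $I_2=1$. Using also Eq.~(\ref{SU}), we get
\begin{equation}\label{bounds}
A\ge36,\quad \bA\ge31,\quad 12\le B\le16,\quad U_1\le1,\quad S_2+U_2\le\tfrac8{27},\quad S_3\le\tfrac18 .
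\end{equation}
Since $16+20\tau+12\tau^2\ge(4+\frac52\tau)^2$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\hC\hD=CD\ge\tfrac43\big(4+\tfrac52I_4\big)^2\ge\tfrac{147}4 .
\end{equation}

We begin with the EH truncation, where $x=0$. Equation (\ref{e1}) becomes $(v-B)(1+\xi)=A$. Its fixed point is $v^*=A+B$, with exponent $\theta_{\rm EH}=1+B/A$. Hence $1<\theta_{\rm EH}\le13/9$ for every admissible regulator. The $R^2$ truncation is described by the next theorem.

\begin{theorem}\label{t1}
For every admissible regulator there is exactly one fixed point with $g>0$ and $b<0$, and it has $\lambda^*>0$. Its exponents are real, with $0<\theta_1<1$ and $\nu=1/\theta_2<1/2$.
\end{theorem}

The value $\nu=0$ is allowed. It means that the fixed point lies on the singular locus, where Eqs.~(\ref{e1}) and (\ref{e2}) cannot be solved for $\xi$ and $\zeta$.

\emph{Proof.} The fixed point equations are
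\begin{equation}\label{fp}
v=\bA+B+2\hC,\qquad \Phi\equiv2\hC-2\hD+3B-\bA+\tfrac{25}3S_2=0 .
\end{equation}
The $S_n$ are bounded, so $\Phi\to-\infty$ as $x\to0$ and $\Phi\to+\infty$ as $x\to\infty$. From $\kappa(1-\sigma)\le m/\kappa$ we get $S_2\le(3/x)\int dq\,\tau/\kappa\le3\hD/20$. Therefore
\begin{equation}
x\partial_x\Phi=2\hC+2\hD-\tfrac{10}3S_2+25S_3>0 ,
\end{equation}
and there is exactly one root $x^*>0$. By Eq.~(\ref{bounds}) it has $v^*>0$. The order $\rho^0$ of Eq.~(\ref{flow}) gives $3v_0^*=C+\int dp\,p^2(\dot h-h)/(P+m)>0$.

Next we linearize Eqs.~(\ref{e1}) and (\ref{e2}), with $\xi=-\theta\,\delta\ln v$ and $\zeta=-\theta\,\delta\ln x$. Using Eq.~(\ref{fp}) we obtain $X_{i1}\,\delta\ln v+X_{i2}\,\delta\ln x=0$ for $i=1,2$, where
\begin{align}
X_{11}&=(\theta-1)v-\theta B+\tfrac52\theta U_1,&
X_{12}&=(\theta+2)\hC+\tfrac52\theta U_1-5S_2,\nonumber\\
X_{21}&=(\theta+1)v-2\theta\hE+\tfrac{25}3\theta U_2,&
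X_{22}&=(\theta+1)\bA-(\theta+3)B-6\hC+\tfrac{25}3\theta U_2-25S_3 .\label{X}
\end{align}
The exponents are the zeros of $F(\theta)=X_{12}X_{21}-X_{11}X_{22}$. Since $F(0)=-v\,x\partial_x\Phi<0$, the quadratic polynomial $\omega^2F(1/\omega)$ is concave in $\omega$. It is thus enough to show that $F(1)>0$ and $F(2)>0$.

Equations (\ref{bounds}) and (\ref{fp}) give $\hD\le\hC+10$, so Eq.~(\ref{CS}) forces $\hC>2$. They also give $v-2\hD=2\bA-2B-\frac{25}3S_2>0$. Consequently
\begin{equation}\label{vb}
v>47,\qquad v>2B,\qquad v>6\hE .
\end{equation}

At $\theta=1$ we have $-16\le X_{11}<0$, $X_{12}\ge3\hC-\frac32$, $X_{21}>\frac53v>78$ and $X_{22}\ge-6-6\hC$. Hence
\[
F(1)\ge78\big(3\hC-\tfrac32\big)-16(6+6\hC)=138\hC-213>0 .
\]

At $\theta=2$ we have $0<X_{11}<v$, $X_{21}>2v$ and $X_{12}\ge4\hC-\frac32>0$. Eliminating $\bA$ by $\Phi=0$ gives
$X_{22}=4B-6\hD+25S_2+\frac{50}3U_2-25S_3\le72-6\hD$. Hence
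\[
F(2)/X_{11}\ge2X_{12}-X_{22}\ge8\hC+6\hD-75\ge2\sqrt{48\,\hC\hD}-75\ge9 .
\]
This completes the proof. $\square$

No exponent of the $R^2$ truncation can lie in $[1,2]$, whereas $\theta_{\rm EH}$ always does. A mismatch between the two truncations was noticed in \cite{Nagy}. In the present scheme no choice of regulator can remove it.

\subsection{The optimal regulator}

For the Litim regulator $\kappa=1$ we have $15(A,B,C,D,E)=(240,76,4,376,76)$ and $15S_n=60U_n=8\sigma^2(1-\sigma)^{n-1}$. The equation $\Phi=0$ becomes
\begin{equation}\label{xl}
4x^2-6x-376+10x\sigma^2+50\sigma^3=0,\qquad \sigma=\frac{2x}{2x+3}.
\end{equation}
Its left-hand side changes sign between $9.1084$ and $9.1085$, and we call the root $x_L$. All decimals in this subsection are rounded values that follow from $x_L$ by arithmetic. We find $\sigma=0.85860$, $m=0.16468$, $(\lambda^*,g^*,b^*)=(0.029,0.189,-12.5)$ and
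\begin{equation}
15X=\begin{pmatrix}301.81\,\theta-374.12&\ 40.12\,\theta+68.70\\ 359.17\,\theta+374.12&\ 150.99\,\theta-224.29\end{pmatrix}.
\end{equation}
The exponents are $\theta_1=0.383$ and $\theta_2=\theta_L\equiv4.8756$. As in \cite{RS}, there are three relevant directions with real exponents, one of them large.

\begin{theorem}\label{t2}
Every monotonic regulator satisfies $\nu\le\nu_L\equiv1/\theta_L=0.2051$. Equality holds only for the Litim regulators.
\end{theorem}

\emph{Proof.} The idea is to test the stability matrix of a general regulator on the Litim eigenvector, as in the Collatz-Wielandt bound for positive matrices. We normalize the regulator so that $x^*=x_L$, and evaluate Eq.~(\ref{X}) at $\theta=\theta_L$ with $v=\bA+B+2\hC$. Let $\mu=0.24085$ be the common value of $X_{12}/X_{11}$ and $X_{22}/X_{21}$ for $\kappa=1$. Define
\begin{equation}\label{Y}
Y_1=X_{12}-\mu X_{11},\qquad Y_2=\mu X_{21}-X_{22},\qquad\text{so that}\qquad F(\theta_L)=X_{21}Y_1+X_{11}Y_2 .
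\end{equation}
By Eq.~(\ref{vb}), $X_{11}$ and $X_{21}$ are positive. If $Y_1,Y_2>0$, then $F(\theta_L)>0$, and concavity gives $\nu<\nu_L$. It remains to prove $Y_i>0$ for $\kappa\not\equiv1$.

Since $\Phi=0$, we may replace $Y_i$ by $L_i=Y_i-\omega_i\Phi$. We regard $L_i$ as a functional of $\kappa$ at fixed $x=x_L$. By Eq.~(\ref{parts}) it has the form $\int dq\,\ell_i(q,\kappa(q))$, and it vanishes for $\kappa=1$. Let $K_i=\partial_\kappa\ell_i$. We fix the multipliers by the condition $\int dq\,K_i(q,1)=0$, which gives $\omega_1=1.2381$ and $\omega_2=2.3098$. Then
\begin{align}
L_1&=0.305\bA-3.473B+2.533\hC+2.476\hD+9.253U_1-15.317S_2,\nonumber\\
L_2&=-2.151\bA+2.361B+4.211\hC+4.620\hD-2.349\hE-30.844U_2-19.248S_2+25S_3 .
\end{align}
Put $z=m/\kappa^2=(1-\sigma)/\sigma$. The $\kappa$ derivatives of the separate integrands are
\begin{gather*}
A:\ 12(1+\tau),\qquad B:\ 20\tau-8\tau^2,\qquad \hC:\ 6\tau^2/z,\\
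\hD:\ -\tfrac23z(16+20\tau+12\tau^2),\qquad \hE:\ -\tfrac23z(16-40\tau+12\tau^2),\\
U_n:\ 2\tau\sigma^2(1-\sigma)^{n-1}[1-(n+1)\sigma(1-\tau)],\qquad
S_n:\ 2\tau\sigma^2(1-\sigma)^{n-1}[4-(n+1)\sigma(1+\tau)].
\end{gather*}
Adding them, we get $K_i=\alpha_i+\beta_i\tau+\gamma_i\tau^2$ with
\begin{align}
\alpha_1&=3.66-26.41z,\qquad\qquad \alpha_2=-25.81-24.22z,\nonumber\\
\beta_1&=-65.81-33.01z-110.1\sigma^2+180.5\sigma^3-91.9\sigma^4,\nonumber\\
\gamma_1&=27.79+15.20/z-19.81z+132.0\sigma^3-91.9\sigma^4,\nonumber\\
\beta_2&=21.42-124.22z+27.3\sigma^2-105.3\sigma^3+299.4\sigma^4-200\sigma^5,\nonumber\\
\gamma_2&=-18.89+25.26/z-18.17z-291.1\sigma^3+469.6\sigma^4-200\sigma^5 .\label{K}
\end{align}
We need two properties of these kernels. Both survive a change of one unit in the last digit of the rounded coefficients in Eq.~(\ref{K}).

First, $\ell_i$ is strictly convex in $\kappa$. Let a prime denote $d/d\sigma$, so that $z'=-1/\sigma^2$ and $(1/z)'=1/(1-\sigma)^2$. Clearly $\alpha_i'>0$. On $0<\sigma<1$ we also have
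\begin{align*}
\sigma^2(\alpha_1'+\beta_1')&\ge59-221\sigma^3(1-\sigma)^2-48\sigma^5>0,&
\gamma_1'&\ge395\sigma^2-369\sigma^3>0,\\
\sigma^2(\alpha_2'+\beta_2')&\ge148-317\sigma^4(1-\sigma)-65\sigma^6>0,&
\gamma_2'&\ge\frac{18}{\sigma^2}+\frac{18}{(1-\sigma)^2}-1000\sigma^2(1-\sigma)^2>0 .
\end{align*}
Here we used $\sigma^3(1-\sigma)^2<0.04$, $\sigma^4(1-\sigma)<0.1$ and $\sigma(1-\sigma)\le1/4$. It follows that $K_i'=(1-\tau)\alpha_i'+\tau(\alpha_i'+\beta_i')+\tau^2\gamma_i'>0$. Since $\sigma$ increases with $\kappa$, this is the convexity.

Second, at $\kappa=1$ the kernels are
\begin{equation}
K_1(q,1)=-0.69-88.1\,\tau+150.4\,\tau^2,\qquad K_2(q,1)=-29.8+23.9\,\tau+109.2\,\tau^2 .
\end{equation}
Each is convex in $\tau$ and negative at $\tau=0$, and its integral vanishes by construction. Each therefore changes sign exactly once, from negative to positive.

The convexity and Eq.~(\ref{cheb}) now give, for non-decreasing $\kappa$,
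\begin{equation}
Y_i=L_i\ge\int dq\,K_i(q,1)\,[\kappa(q)-1]\ge0 .
\end{equation}
The first inequality is strict unless $\kappa\equiv1$. $\square$

For a monotonic regulator, $\theta_2$ is thus either at least $4.875$, or infinite, or negative. We show next that all three cases occur.

\subsection{The css regulator}

Theorem \ref{t1} covers the whole css quadrant, apart from the origin, where the flow diverges. Theorem \ref{t2} covers the triangle $s_2+s_1/2\le1$. We can also determine the behavior at its power-law and Litim corners.

\begin{theorem}\label{t3}
(i) As $(s_1,s_2)\to(0,0)$, the exponents $\theta_{1,2}$ tend to $(-25\pm\sqrt{721})/4$, that is to $0.463$ and $-12.96$. Every path from the Litim point to the origin contains a point with $\nu=0$, and along it $\theta_2$ takes every value in $[\theta_L,\infty)$.

(ii) On the line $s_1=0$ we have $d\nu/ds_2>0$ at the Litim point $s_2=1$. The maximum of $\nu$ on this line is a stationary point with $1<s_2<\infty$.
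\end{theorem}

\emph{Proof.} (i) Near the origin $1\le\kappa\le(1-\tau)^{-1/2}$, and $\kappa$ tends pointwise to the upper bound. Thus $A$, $B$, $S_n$ and $U_n$ stay bounded. Dominated convergence gives $D\to45\pi/8$ and $E\to15\pi/8$, and Fatou's lemma gives $C\to\infty$. The equation $\Phi=0$ keeps $\hC-\hD$ bounded, while $\hC\hD=CD\to\infty$. Hence $\hC\to\infty$ and $(\hD,\hE,v)/\hC\to(1,\frac13,2)$, so that
\[
F/\hC^2\to(\theta+2)\big(\tfrac43\theta+2\big)+12(\theta-1)=\tfrac23(2\theta^2+25\theta-12).
\]
The roots are as stated. Away from the origin all the integrals are continuous in $(s_1,s_2)$, again by dominated convergence. So are the simple roots $x^*$ and $\nu$. Along the path $\nu$ therefore passes from $\nu_L$ to a negative value through all intermediate ones.

(ii) For $s_1=0$ we have $\kappa^2=1/[1+(s_2-1)\tau]$, and all quantities are smooth in $s_2>0$. At $s_2=1$ the variation is $\delta\kappa=-\frac12\tau\,\delta s_2$, up to a constant that restores $x^*=x_L$. The constant does not contribute, so
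$\delta Y_i=-\frac12\delta s_2\int dq\,\tau K_i(q,1)$. This integral is strictly positive by Eq.~(\ref{cheb}). By Eq.~(\ref{Y}), $F(\theta_L)$ decreases with $s_2$, and hence the smaller root $\nu$ increases.

For $s_2\to\infty$ we rescale to $\kappa^2=s_2/[1+(s_2-1)\tau]$. Then $1\le\kappa\le1/q$ and $\kappa\to1/q$. Now $A\to\infty$, while $B$, $C$, $D$, $E$, $S_n$ and $U_n$ stay bounded. Equation (\ref{fp}) gives $x^*\to\infty$ and $(A,v)/\hC\to(2,4)$. Hence $F/\hC^2\to-4(\theta^2-9\theta+2)$ and $\nu\to2/(9+\sqrt{73})<\nu_L$. By Theorem \ref{t2}, $\nu\le\nu_L$ for $s_2\le1$. The maximum is therefore attained at a finite $s_2>1$. $\square$

Part (ii) shows that monotonicity cannot be dropped from Theorem \ref{t2}. Along $s_1=0$ the PMS selects a Litim regulator with a modified slope, as was also found numerically in \cite{Nagy}. There the slope was $s_2=0.8$, whereas here the extremum lies above $1$. Part (i) gives a mechanism for a divergence like the one seen in \cite{Nagy}. In our scheme it occurs before the power-law limit is reached, when the fixed point crosses the singular locus. Close to that limit only two directions are relevant.

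\subsection{Four dimensions}\label{sect:four}

In $d=4$ admissibility requires $\int h\,dy<\infty$.

\begin{theorem}\label{t4}
In $d=4$ the $R^2$ truncation of Eq.~(\ref{opv}) has exactly one fixed point with $g>0$ and $b<0$ for every admissible regulator.
\end{theorem}

\emph{Proof.} The spectral measure and its expansion, Eqs.~(2.24) and (2.37) of \cite{FO}, give up to order $\rho^2$
\[
{\rm Tr}_jW=\frac{(2j+1)Vk^4}{16\pi^2}\Big\{\int dy\,\big[y-(j+\tfrac12)^2\rho\big]W(y)-c_j\rho^2W(0)\Big\},\qquad
(c_0,c_1,c_2)=\frac{(17,97,257)}{480}.
\]
We write $f=k^4(v_0-v\rho-\frac12vx\rho^2)/32\pi^2$, with $v=24\pi/g$, $x=-384\pi g/b$ and now $m=4/x$. The three denominators are $P-\frac94\rho$, $P-\frac{25}4\rho$ and $P+m-\frac94\rho$. At a fixed point $\partial_t\ln|f'|=2/(1+x\rho)$ and $\partial_tf''=0$. We use $\dot h\,dy=2P^2d\tau$ and the positive constants
\[
C_4=5\int dy\,y(1-\tau),\quad B_4=\frac54\int dy\,(25-9\tau)(1-\tau),\quad
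E_4=\frac{45}{16}\int dy\,\frac{(25-9\tau)(1-\tau)}P+\frac{257}{96}.
\]
The order $\rho^0$ fixes $v_0$. The orders $\rho$ and $\rho^2$ are
\begin{gather}
2v=2B_4+2xC_4+\int_0^1d\tau\,P\big[49+15\tau-\tfrac12(9\tau\sigma^2-\sigma)\big],\\
2C_4x^2+2B_4x+\Sigma=2E_4+\frac{2284}{15},\qquad
\Sigma=\frac98\int_0^1d\tau\,(9\tau\sigma^3-\sigma^2)-\frac{17}{240}\,\sigma\big|_{y=0}.
\end{gather}
The first equation gives $v>0$ for every $x>0$. In the second, $|\Sigma|<6$, so a positive root exists, and $2C_4x^2+2B_4x>146$ at any such root. From $x\partial_x\sigma=\sigma(1-\sigma)$ we get $x\partial_x\Sigma>-1$. The left-hand side is therefore strictly increasing at every positive root, and there is only one. $\square$

\section{Conclusions}\label{sect:con}

We studied the $R^2$ truncation of QEG for an arbitrary regulator shape function. In the non-tachyonic region of the flow (\ref{opv}) the NGFP exists and is unique for every admissible regulator, in $d=3$ and in $d=4$. In $d=3$ the Litim regulator is the unique global extremum of $\nu$ in the infinite-dimensional class of monotonic regulators. It lies on the boundary of this class and is not stationary, so the extremum does not signal insensitivity.

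The large exponent is not a prediction of the truncation. It takes every value above $\theta_L$ and changes sign within the css family alone. The optimum is thus a sharp bound on what the truncation can give, and it need not be close to the exponent of the full theory.

We have not proved the corresponding statements for the equations of \cite{LR} used in \cite{RS,Nagy}, for $b>0$, or for higher powers of $R$. In $d=4$ we have proved only existence and uniqueness. The infrared singularity at $\lambda=1/2$ studied in \cite{Nagy} has no counterpart here, because $\lambda$ does not enter the propagators of Eq.~(\ref{opv}).

\begin{thebibliography}{99}
\bibitem{Wetterich} C. Wetterich, Phys. Lett. B {\bf 301}, 90 (1993).
\bibitem{Reuter} M. Reuter, Phys. Rev. D {\bf 57}, 971 (1998).
\bibitem{Eichhorn} A. Eichhorn, arXiv:2606.21522.
\bibitem{LR} O. Lauscher and M. Reuter, arXiv:hep-th/0205062.
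\bibitem{RS} S. Rechenberger and F. Saueressig, arXiv:1206.0657.
\bibitem{Nagy} S. Nagy, B. Fazekas, Z. Peli, K. Sailer and I. Steib, arXiv:1707.04934.
\bibitem{Canet} L. Canet, B. Delamotte, D. Mouhanna and J. Vidal, arXiv:hep-th/0211055.
\bibitem{Nandori} I. N\'andori, arXiv:1208.5021.
\bibitem{Nagy13} S. Nagy, B. Fazekas, L. Juh\'asz and K. Sailer, arXiv:1307.0765.
\bibitem{BFKK} A. Baldazzi, K. Falls, Y. Kluth and B. Knorr, arXiv:2312.03831.
\bibitem{deBrito} G. P. de Brito, N. Ohta, A. D. Pereira, A. A. Tomaz and M. Yamada, arXiv:1805.09656.
\bibitem{Litim} D. F. Litim, arXiv:hep-th/0005245; arXiv:hep-th/0103195.
\bibitem{Pawlowski} J. M. Pawlowski, arXiv:hep-th/0512261.
\bibitem{Zorbach} N. Zorbach, J. Stoll and J. Braun, arXiv:2401.12854.
\bibitem{Litim02} D. F. Litim, arXiv:hep-th/0203006.
\bibitem{Knorr} B. Knorr, arXiv:2012.06499.
\bibitem{Falls} K. Falls, arXiv:1503.06233.
\bibitem{OPV} N. Ohta, R. Percacci and G. P. Vacca, arXiv:1511.09393.
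\bibitem{FO} K. Falls and N. Ohta, arXiv:1607.08460.
\bibitem{CH} R. Camporesi and A. Higuchi, J. Math. Phys. {\bf 35}, 4217 (1994).
\end{thebibliography}
\end{document}
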